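\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cN{\mathcal{N}}
\newcommand\ev[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quasiasymptotics almost everywhere]{Quasiasymptotics almost everywhere and spherical summability of multiple trigonometric series}
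\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that spherical summability of a multiple trigonometric series on a set determines its local behavior at almost every point of that set. In two variables, the points of Bochner-Riesz summability are, up to a null set, exactly those where the series has a value in the sense of \L ojasiewicz. In every dimension we obtain point values on analytic test functions and prove Plessner's theorem: if a series converges spherically on a set, so do its Riesz conjugates almost everywhere on that set. The same holds for every order of summability. Nothing is assumed about the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The quasiasymptotic behavior describes a generalized function through the limits of its dilates. Its basic instance is the value of a distribution at a point, due to \L ojasiewicz \cite{Loj57,Loj58}. Much of its usefulness comes from its ties with classical summability, for which we refer to the books \cite{EK,PSV,VDZ}. In one variable these ties rest on structural theorems. Those were completed for distributions in \cite{Vindas,VP}, and for non-quasianalytic ultradistributions by Neyt and Vindas \cite{NV}. A model application is the characterization of point values by asymmetric Ces\`aro means of Fourier series and integrals \cite{Estrada,VE07}.

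If null sets are neglected, the ordinary symmetric means already suffice in one variable. By a theorem of Marcinkiewicz and Zygmund \cite{MZ}, a series that is Ces\`aro summable on a set has, in present language, a distributional value almost everywhere on it. By the companion theorem of Plessner, Marcinkiewicz, and Zygmund, the conjugate series is summable of the same order almost everywhere on that set \cite[Chap.~XIV]{Zygmund}. Much less is known in several variables. A point value implies Bochner-Riesz summability of some order (cf. \cite{VE10}). However, spherical means only see radial test functions, and the converse results of Shapiro and Kohn \cite{Shapiro,Kohn} concern derivatives defined by spherical averages. As to conjugates, Ash and Gluck \cite{AG} showed that Plessner's theorem fails for circular sums and the multiplier $\operatorname{sgn} n_{2}$. Peterson and Welland \cite{PW} obtained a version for Riesz conjugates and rectangular sums of double series, with restricted convergence in the conclusion. We know of no version for spherical sums.

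Here we address both questions for arbitrary trigonometric series, which include the Fourier series of all periodic ultradistributions. We have two main results. Theorem \ref{t:plessner} is Plessner's theorem for spherical summation in every dimension. It holds for every order $\delta\geq0$, with no loss in the order, and for every real analytic multiplier that is homogeneous of degree zero. Theorem \ref{t:plane} is the Marcinkiewicz-Zygmund theorem in two variables: summability and the existence of a \L ojasiewicz value are equivalent almost everywhere. In dimension three and higher we do not reach distributional values. We obtain instead values on the analytic member of the scale of test function spaces from \cite[Section 5]{NV}, and these suffice for the conjugate series.

Section \ref{s:prelim} fixes the terminology. Section \ref{s:polynomials} estimates trigonometric polynomials near a set of positive measure on which they are bounded. Point values in all dimensions are obtained in Section \ref{s:values}, and conjugate series are treated in Section \ref{s:conjugate}. There we keep the classical route through nontangential limits and a Tauberian argument \cite{Zygmund,PW}; the estimates of Section \ref{s:polynomials} replace the translation identities on which that route usually depends. Section \ref{s:plane} is devoted to double series. Its key step controls the growth of a wave by logarithmic averages over parabolic rectangles, and these are handled by a Nikodym type maximal inequality without logarithmic loss. The method also applies to quasiasymptotic bounds of arbitrary degree.

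\section{Preliminaries}\label{s:prelim}

We fix $d\geq2$ and identify functions and sets on $\T^{d}=\R^{d}/2\pi\Z^{d}$ with periodic ones on $\R^{d}$. Sets denoted by $E$ are measurable, and $|E|$ is their measure. A \emph{trigonometric series} is a formal sum $f=\sum_{n\in\Z^{d}}a_{n}e^{in\cdot x}$ with complex coefficients. We put $D=-i\nabla$ and $\sigma(D)f=\sum\sigma(n)a_{n}e^{in\cdot x}$. For $\delta\geq0$ and $R>0$, let
\[
\mathcal{B}_{R}^{\delta}f=\sum_{|n|<R}\Big(1-\frac{|n|^{2}}{R^{2}}\Big)^{\delta}a_{n}e^{in\cdot x},\qquad S_{R}^{\delta}f=\sum_{|n|<R}\Big(1-\frac{|n|}{R}\Big)^{\delta}a_{n}e^{in\cdot x}.
\]

\begin{definition}
The series $f$ is \emph{summable of order $\delta$} at $x$ to $\gamma$ if $\mathcal{B}_{R}^{\delta}f(x)\to\gamma$ as $R\to\infty$. It is \emph{bounded of order $\delta$} at $x$ if $\sup_{R}|\mathcal{B}_{R}^{\delta}f(x)|<\infty$.
\end{definition}

Summability of order $0$ is spherical convergence. The series is a distribution when its coefficients grow at most polynomially. In that case $u(x,t)=e^{-t|D|}f(x)$ is harmonic for $t>0$, and we call it the \emph{Poisson extension} of $f$. If all derivatives of $\varphi$ are integrable, then
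\[
\ev{f(x+\varepsilon y)}{\varphi(y)}=\sum_{n}a_{n}e^{in\cdot x}\int_{\R^d}\varphi(y)e^{i\varepsilon n\cdot y}dy .
\]
We write $\cZ$ for the space of smooth functions such that, for some $C,h>0$ and all multi-indices $\beta$,
\[
|\partial^{\beta}\varphi(y)|\leq Ch^{|\beta|}|\beta|!\,(1+|y|)^{-d-1-|\beta|},\qquad y\in\R^{d}.
\]
This is the $d$-dimensional form of the space $\cZ_{d+1}^{\{M_{p}\}}$ of \cite{NV} with $M_{p}=p!$. By Cauchy's inequalities it contains the Hermite functions.

\begin{definition}
A periodic distribution $f$ has the \emph{\L ojasiewicz value} $\gamma$ at $x$ if
\begin{equation}\label{eq:value}
\lim_{\varepsilon\to0^{+}}\ev{f(x+\varepsilon y)}{\varphi(y)}=\gamma\int_{\R^{d}}\varphi(y)dy
\end{equation}
for all $\varphi\in\mathcal{D}(\R^{d})$. It has the \emph{value $\gamma$ in $\cZ'$} if \eqref{eq:value} holds for all $\varphi\in\cZ$. It is \emph{quasiasymptotically bounded} at $x$ if $f(x+\varepsilon y)=O(1)$ in $\mathcal{D}'(\R^{d})$ as $\varepsilon\to0^{+}$.
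\end{definition}

Let $\mathrm{B}$ be the beta function. Termwise integration gives, for $j>0$,
\begin{equation}\label{eq:beta}
S_{R}^{\delta+j}f=\frac{1}{\mathrm{B}(\delta+1,j)}\int_{0}^{1}S_{rR}^{\delta}f\;r^{\delta}(1-r)^{j-1}dr,
\end{equation}
and, if $f$ is a distribution,
\begin{equation}\label{eq:abel}
u(x,t)=\frac{1}{\Gamma(\delta+1)}\int_{0}^{\infty}S^{\delta}_{r/t}f(x)\,r^{\delta}e^{-r}dr.
\end{equation}
The following facts are known; we include their short proofs.

\begin{lemma}\label{l:means}
Let $f$ be a trigonometric series and let $x\in\T^{d}$.
\begin{enumerate}[(i)]
\item $f$ is bounded (summable to $\gamma$) of order $\delta$ at $x$ if and only if $S_{R}^{\delta}f(x)$ is bounded (tends to $\gamma$).
\item Suppose $\sup_{R}|S_{R}^{\delta}f(x)|\leq1$ and let $N\geq\delta+1$ be an integer. If $\psi\in C^{\infty}[0,\infty)$ is supported in $[0,2]$, then $|\psi(|D|/R)f(x)|\leq C_{N}\|\psi\|_{C^{N}}$ for all $R>0$.
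\item If $f$ is a distribution that is quasiasymptotically bounded (has the \L ojasiewicz value $\gamma$) at $x$, then it is bounded (summable to $\gamma$) of some order at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:beta}, bounds and limits pass from $S^{\delta}$ to $S^{\delta+j}$. The same is true of $\mathcal{B}^{\delta}$, with $\sqrt{r}R$ in place of $rR$. We have $\mathcal{B}_{R}^{\delta}=\sum_{j}c_{j}S_{R}^{\delta+j}$ and $S_{R}^{\delta}=\sum_{j}c_{j}'\mathcal{B}_{R}^{\delta+j}$, where $c_{j}$ and $c_{j}'$ are the Taylor coefficients of $(2-w)^{\delta}$ and $(1+\sqrt{1-w})^{-\delta}$. Both sequences are absolutely summable with sum $1$; for the second one, note that $1-\sqrt{1-w}$ has non-negative coefficients.

(ii) Taylor's formula gives $\psi(|D|/R)f=\frac{(-1)^{N}}{(N-1)!}\int_{0}^{2}S_{rR}^{N-1}f\;r^{N-1}\psi^{(N)}(r)dr$.

(iii) By the Banach-Steinhaus theorem and periodicity, there is $N$ such that $|\ev{f(x+\varepsilon y)}{\varphi(y)}|\leq C\|\varphi\|_{C^{N}}$ for all $\varepsilon>0$ and all $\varphi$ supported in $|y|\leq2$. For large $\delta$, the inverse Fourier transform of $(1-|\xi|^{2})_{+}^{\delta}$ and each of its derivatives are $O(|y|^{-N-d-1})$. Split it dyadically into pieces $\varphi_{j}$ supported in $|y|\leq 2^{j+1}$, $j\geq0$. Rescaling gives $|\ev{f(x+\varepsilon y)}{\varphi_{j}(y)}|\leq C2^{-j}$ uniformly in $\varepsilon$. Now sum over $j$, using dominated convergence in the case of a value.
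\end{proof}

A harmonic function $u$ on $\R^{d}\times(0,\infty)$ has the \emph{nontangential limit} $\gamma$ at $x$ if $u(x+y,t)\to\gamma$ as $t\to0^{+}$ within every cone $|y|\leq at$. We shall use the theorem of Calder\'on and Stein \cite[Chap.~VII, Theorems 3 and 4]{Stein}. For any such $u$ and any $a>0$, the following three properties are equivalent for almost every $x$: $u$ is bounded in a truncated cone with vertex $x$; $u$ has a nontangential limit at $x$; and
\begin{equation}\label{eq:area}
\iint_{|y-x|<at,\ t<1}|\nabla u(y,t)|^{2}t^{1-d}\,dy\,dt<\infty .
\end{equation}

\section{Trigonometric polynomials on sets of positive measure}\label{s:polynomials}

\subsection{Growth of the coefficients}
We first need a lower bound on $E$ for polynomials with frequencies on a sphere. Uniform bounds are due to Zygmund \cite{Zygmund72} for $d=2$ and to Connes \cite{Connes} for open sets; see \cite{BZ} for a recent account. We can afford a polynomial loss, and then the classical lower bound for the Mahler measure by a vertex coefficient is enough.

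\begin{lemma}\label{l:mahler}
Let $p=\sum c_{n}e^{in\cdot x}$ have $\nu$ terms, all with the same $|n|$, and let $q=|E|/(2\pi)^{d}>0$. Then $\max|c_{n}|\leq\nu^{1/q}\sup_{E}|p|$.
\end{lemma}

\begin{proof}
Choose $n$ with $c=|c_{n}|$ maximal. Every other frequency $n'$ satisfies $(n-n')\cdot n>0$. Hence $e^{it|n|^{2}}p(x-tn)$ is a polynomial in $e^{it}$ with constant term $c_{n}e^{in\cdot x}$. Apply Jensen's inequality in $t$ and average over $x$. This gives
\[
\log c\leq(2\pi)^{-d}\int_{\T^{d}}\log|p|\leq q\log\sup_{E}|p|+(1-q)\log(\nu c).\qedhere
\]
\end{proof}

Given an integer $N\geq1$, write $\|\psi\|$ for the norm of $\psi$ in $C^{N}[1/2,2]$. For $R\geq1/2$ we set
\[
\Phi_{R}(x)=\sup\big\{|\psi(|D|/R)f(x)|:\ \psi\in C^{\infty}(\R),\ \supp\psi\subseteq[1/2,2],\ \|\psi\|\leq1\big\}.
\]
Only finitely many coefficients are involved, so $\Phi_{R}$ is continuous. We will often use that $\|\chi\psi\|\leq2^{N}\|\chi\|\|\psi\|$.

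\begin{lemma}\label{l:growth}
If $|E|>0$, there are $C_{E}$ and $N_{1}$, depending only on $E$ and $N$, such that $\Phi_{R}\leq C_{E}R^{N_{1}}\sup_{E}\Phi_{R}$ on $\T^{d}$ for all $f$ and $R\geq1/2$. In particular, a series that is bounded of order $\delta$ at each point of $E$ is a distribution.
\end{lemma}

\begin{proof}
The distinct numbers $|n|/R$ in $[1/2,2]$ are at least $cR^{-2}$ apart. Each of them can therefore be isolated by a cutoff $\chi$ with $\|\chi\|\leq CR^{2N}$. So, if $\|\psi\|\leq1$, the part of $\psi(|D|/R)f$ with frequencies on any one sphere is at most $CR^{2N}\sup_{E}\Phi_{R}$ on $E$. Apply Lemma \ref{l:mahler} and add up the $O(R^{d})$ coefficients.

For the last assertion, shrink $E$ so that the means $S_{R}^{\delta}f$ are uniformly bounded on it. Lemma \ref{l:means}(ii) gives $\Phi_{R}\leq C$ on $E$ when $N\geq\delta+1$. Taking $R=|n|$ we get $a_{n}=O(|n|^{N_{1}})$.
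\end{proof}

\subsection{A Bernstein-Walsh inequality almost everywhere}
Consider a family $\cP$ of pairs $(p,R)$, where $R\geq1$ and $p$ is a trigonometric polynomial with frequencies in $|n|\leq R$. We call $\cP$ \emph{tame} if $\sup_{\cP}e^{-\eta R}\|p\|_{\infty}<\infty$ for every $\eta>0$. We put
\[
E(\cP)=\{x:\ \sup\nolimits_{\cP}|p(x)|<\infty\},
\]
which is an $F_{\sigma}$ set. The next lemma is in the spirit of Privalov's form of Bernstein's inequality on measurable sets; for the use of Green functions in such inequalities see \cite{Totik}.

\begin{lemma}\label{l:line}
Let $\cP$ be tame, $v\in\Z^{d}\setminus\{0\}$, and $\varepsilon>0$. Then the family
\[
\cP^{v,\varepsilon}=\big\{\big(e^{-R|v|(|\im\zeta|+\varepsilon|\zeta|)}p(\,\cdot+\zeta v),R\big):\ (p,R)\in\cP,\ \zeta\in\C\big\}
\]
is tame, and $E(\cP)\setminus E(\cP^{v,\varepsilon})$ is a null set.
\end{lemma}

\begin{proof}
For fixed $x$, the function $t\mapsto p(x+tv)$ is a trigonometric polynomial of degree at most $R|v|$. Thus $|p(x+\zeta v)|\leq e^{R|v||\im\zeta|}\|p\|_{\infty}$, which gives tameness. By Fubini's theorem it suffices to prove the second assertion in one variable, with $v=1$. After normalizing, we need only consider the closed set $E=\{x:\sup_{\cP}|p(x)|\leq1\}$, and we may assume $|E|>0$.

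Let $\mu$ be the equilibrium measure of $e^{iE}\subset\C$ and put
\[
g(w)=\int\log|w-\omega|\,d\mu(\omega)-\log\operatorname{cap}(e^{iE}).
\]
By Frostman's theorem, $g$ is a non-negative subharmonic function that vanishes almost everywhere on $e^{iE}$. The Bernstein-Walsh lemma gives $|p(t)|\leq\exp(2Rg(e^{it}))$ for real $t$ (see \cite[Theorems 3.3.4 and 5.5.7]{Ransford}). For almost every $x\in E$, the point $w_{0}=e^{ix}$ satisfies $g(w_{0})=0$ and $\mu(\{|w-w_{0}|<s\})\leq C_{x}s$ for all $s>0$. The mean of $g$ over the circle $|w-w_{0}|=r$ is then
\[
\int_{0}^{r}\mu(\{|w-w_{0}|<s\})\frac{ds}{s}\leq C_{x}r .
\]
Since $g\geq0$, the Poisson integral over the circle of radius $2|w-w_{0}|$ yields $g(w)\leq6C_{x}|w-w_{0}|$. Consequently, up to a null set, $E$ is the union of the closed sets
\[
F_{k}=\{x\in E:\ |p(t)|\leq e^{kR|t-x|}\text{ for all }t\in\R\text{ and }(p,R)\in\cP\},\qquad k\geq1.
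\]

Fix $k$ with $F_{k}\neq\emptyset$ and let $\rho=\dist(\,\cdot\,,F_{k})$. By Marcinkiewicz's theorem \cite[Chap.~I, \S2.3]{Stein}, we have $\int_{\R}\rho(x+t)t^{-2}dt<\infty$ for almost every $x\in F_{k}$. Fix such an $x$. For $\eta>0$ put $h_{\eta}=\min\{k\rho,\eta\}$ and $I_{\eta}=\int_{\R}h_{\eta}(x+t)t^{-2}dt$, so that $I_{\eta}\to0$ as $\eta\to0^{+}$. Tameness provides $C_{\eta}\geq1$ with $\log(|p|/C_{\eta})\leq Rh_{\eta}$ on $\R$ for all $(p,R)\in\cP$.

Suppose $h_{\eta}(x+t_{0})=b|t_{0}|$, where necessarily $b\leq k$. Since $h_{\eta}$ is $k$-Lipschitz, it is at least $b|t_{0}|/2$ on the interval of length $b|t_{0}|/k$ centered at $x+t_{0}$. Hence $I_{\eta}\geq2b^{2}/(9k)$. This shows that $h_{\eta}(x+t)\leq3\sqrt{kI_{\eta}}\,|t|$ for all real $t$. We now apply the Poisson inequality in the upper or lower half-plane, and split the integral at $|t|=2|\zeta|$:
\[
\log\frac{|p(x+\zeta)|}{C_{\eta}}\leq R|\im\zeta|+\frac{R}{\pi}\int_{\R}\frac{|\im\zeta|}{|t-\zeta|^{2}}h_{\eta}(x+t)dt\leq R|\im\zeta|+R\Big(6\sqrt{kI_{\eta}}+\frac{4}{\pi}I_{\eta}\Big)|\zeta| .
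\]
The last bracket is less than $\varepsilon$ when $\eta$ is small.
\end{proof}

\begin{proposition}\label{p:BW}
Let $\cP$ be tame. For almost every $x\in E(\cP)$ and every $\varepsilon>0$, there is $C$ such that
\[
|p(x+w)|\leq Ce^{R(|\im w|+\varepsilon|w|)},\qquad w\in\C^{d},\ (p,R)\in\cP.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:line} to $v$ and then successively to the coordinate vectors. For almost every $x\in E(\cP)$, all $v\in\Z^{d}\setminus\{0\}$, and all rational $\varepsilon>0$, we obtain
\[
|p(x+\zeta v+z)|\leq C_{x,v,\varepsilon}\exp\Big(R|v|(|\im\zeta|+\varepsilon|\zeta|)+R\sum_{j=1}^{d}(|\im z_{j}|+\varepsilon|z_{j}|)\Big).
\]
Choose finitely many $v$ whose directions are $\varepsilon$-dense in the unit sphere. Given $w$, take among them one for which $\zeta=i|\im w|/|v|$ and $z=w-\zeta v$ satisfy $|\im z|\leq\varepsilon|\im w|$. As $|z|\leq2|w|$, the exponent is at most $R(|\im w|+4\sqrt{d}\,\varepsilon|w|)$.
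\end{proof}

\section{Point values in $\cZ'$}\label{s:values}

We now apply these estimates to the means of a series. The first lemma says that, almost everywhere, the means are stable under complex displacements of size $1/R$.

\begin{lemma}\label{l:stable}
Let $f$ be bounded of order $\delta$ at each point of $E$. For almost every $x\in E$ and every $\varepsilon>0$,
\begin{equation}\label{eq:stable}
|S_{R}^{\delta}f(x+z/R)|\leq C_{x,\varepsilon}e^{|\im z|+\varepsilon|z|},\qquad z\in\C^{d},\ R>0 .
\end{equation}
If $f$ is summable of order $\delta$ to $\gamma(x)$ at each $x\in E$, then, for almost every $x\in E$, we also have $S_{R}^{\delta}f(x+z/R)\to\gamma(x)$ locally uniformly in $z\in\C^{d}$.
\end{lemma}

\begin{proof}
We may assume $|E|>0$. By Lemma \ref{l:growth}, the family $\{(S_{R}^{\delta}f,R):R\geq1\}$ is tame. So \eqref{eq:stable} follows from Proposition \ref{p:BW}, since $S_{R}^{\delta}f=a_{0}$ for $R\leq1$.

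For the second part, Egorov's theorem lets us assume that $E$ is compact and that the convergence is uniform on $E$. Then $\gamma$ is continuous on $E$. Let $x$ be a density point of $E$ where \eqref{eq:stable} holds. The entire functions $z\mapsto S_{R}^{\delta}f(x+z/R)$ form a normal family, and they tend to $\gamma(x)$ in measure on every ball of $\R^{d}$. Hence their only limit function is the constant $\gamma(x)$.
\end{proof}

\begin{lemma}\label{l:cone}
If the Poisson extension of a periodic distribution $f$ has the nontangential limit $\gamma$ at $x$, then $f$ has the value $\gamma$ at $x$ in $\cZ'$.
\end{lemma}

\begin{proof}
Let $\varphi\in\cZ$ and write $\langle y\rangle=(1+|y|^{2})^{1/2}$. For small $\kappa>0$, the series
\[
H(y,t)=\sum_{k=0}^{\infty}(-\Delta)^{k}\varphi(y)\frac{t^{2k+1}}{(2k+1)!}
\]
defines a harmonic function for $|t|<3\kappa\langle y\rangle$. There it satisfies $|H|\leq C\langle y\rangle^{-d}$ and $|\nabla H|\leq C\langle y\rangle^{-d-1}$. Moreover, $H(y,0)=0$ and $\partial_{t}H(y,0)=\varphi(y)$. Take a smooth $\chi$ equal to $1$ on $[0,\kappa]$ and to $0$ on $[2\kappa,\infty)$, and set $\Psi=-\Delta_{y,t}\big(\chi(t/\langle y\rangle)H\big)$ for $t>0$. This function is supported in $\kappa\langle y\rangle\leq t\leq2\kappa\langle y\rangle$ and is $O(\langle y\rangle^{-d-2})$, so it is integrable. Green's formula on $\{|y|<r,\ t>0\}$ has lateral boundary terms of size $O(1/r)$. Letting $r\to\infty$, we get
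\[
\int_{\R^{d}}\varphi(y)e^{i\xi\cdot y}dy=\iint e^{i\xi\cdot y-t|\xi|}\Psi(y,t)\,dy\,dt,\qquad\xi\in\R^{d}.
\]
Therefore $\iint\Psi=\int\varphi$ and
\[
\ev{f(x+\varepsilon y)}{\varphi(y)}=\iint u(x+\varepsilon y,\varepsilon t)\Psi(y,t)\,dy\,dt .
\]
The function $u(x+y,t)$ is bounded on the whole cone $|y|\leq t/\kappa$, which contains $\supp\Psi$. We conclude by dominated convergence.
\end{proof}

\begin{theorem}\label{t:values}
Let $f$ be a trigonometric series that is bounded of order $\delta$ at each point of a set $E\subseteq\T^{d}$ of positive measure. Then $f$ is a distribution. At almost every $x\in E$, its Poisson extension has a nontangential limit $\gamma(x)$ and $f$ has the value $\gamma(x)$ in $\cZ'$.
\end{theorem}

\begin{proof}
The first assertion is in Lemma \ref{l:growth}. By \eqref{eq:abel} and \eqref{eq:stable} with $\varepsilon=1/2$, for almost every $x\in E$ and $|y|\leq t$,
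\[
|u(x+y,t)|\leq C\int_{0}^{\infty}e^{r/2}r^{\delta}e^{-r}dr<\infty .
\]
It remains to apply the theorem of Calder\'on and Stein and Lemma \ref{l:cone}.
\end{proof}

By \eqref{eq:abel}, $\gamma(x)$ is the sum of the series whenever the latter exists.

\begin{remark}
The null set cannot be removed: $\sum n_{1}e^{in\cdot x}$ converges spherically at the origin and has no value there. The curvature of the sphere is also essential. Indeed, there are double series that converge by squares at every point and are not distributions \cite{AW}.
\end{remark}

\section{Conjugate series}\label{s:conjugate}

In this section $m$ is real analytic on $\R^{d}\setminus\{0\}$ and homogeneous of degree $0$, and we put $m(0)=0$. The \emph{conjugate series} of $f$ is $\tilde{f}=m(D)f$. The Riesz conjugates correspond to $m(\xi)=-i\xi_{j}/|\xi|$. All conjugates with respect to spherical harmonic kernels are also covered.

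\subsection{Some lemmas}
We begin by reducing $m(D)$ to derivatives and radial multipliers.

\begin{lemma}\label{l:expansion}
There are $0<q<1$ and complex measures $\nu_{k}$ on the unit sphere, with total variations $\|\nu_{k}\|\leq Cq^{k}$, such that
\[
m(\xi)=\sum_{k=0}^{\infty}\int\Big(\frac{\theta\cdot\xi}{|\xi|}\Big)^{k}d\nu_{k}(\theta),\qquad\xi\neq0 .
\]
\end{lemma}

\begin{proof}
Since $m$ is analytic on the sphere, the solution $M$ of the Dirichlet problem with data $m$ is harmonic near the closed ball of radius $1/r$, for some $r<1$. Let $d\theta$ be the normalized surface measure. For $|\omega|=1$, Poisson's formula gives
\[
m(\omega)=\frac{1-r^{2}}{(1+r^{2})^{d/2}}\int M(\theta/r)\Big(1-\frac{2r}{1+r^{2}}\,\theta\cdot\omega\Big)^{-d/2}d\theta .
\]
Expand by the binomial series and take $2r/(1+r^{2})<q<1$.
\end{proof}

\begin{lemma}\label{l:harmonic}
Let $f$ be a periodic distribution whose Poisson extension $u$ has a nontangential limit at each point of $E$. Then the Poisson extension $\tilde{u}$ of $\tilde{f}$ has a nontangential limit at almost every point of $E$.
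\end{lemma}

\begin{proof}
Fix $\kappa\in(q,1)$ and a point $x$ where \eqref{eq:area} holds with $a=2/(1-\kappa)$. Almost every $x\in E$ is such a point. Put
\[
W(s)^{2}=s^{1-d}\iint_{|y-x|<2s,\ (1-\kappa)s<t<2s}|\nabla u(y,t)|^{2}dy\,dt .
\]
Since $\nabla u$ decays exponentially as $t\to\infty$, Fubini's theorem gives $W\in L^{2}(ds/s)$.

If $w$ is harmonic in the unit ball of $\R^{d+1}$ and $|\theta|=1$, its expansion in homogeneous harmonic polynomials shows that $|(\theta\cdot\nabla)^{k}w(0)|\leq Ck!(1+k)^{C}\|w\|_{L^{2}}$. We apply this to $\nabla u$ on the ball with center $(y,s)$ and radius $\kappa s$:
\[
|(\theta\cdot D)^{k}\nabla u(y,s)|\leq Ck!(1+k)^{C}(\kappa s)^{-k}s^{-1}W(s),\qquad|y-x|\leq s.
\]
For $k\geq1$ we have, term by term,
\[
\Big(\frac{\theta\cdot D}{|D|}\Big)^{k}\nabla u(y,t)=\frac{1}{(k-1)!}\int_{t}^{\infty}(s-t)^{k-1}(\theta\cdot D)^{k}\nabla u(y,s)\,ds .
\]
As $q<\kappa$, we can sum over $k$ in Lemma \ref{l:expansion} and obtain
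\[
\sup_{|y-x|\leq t}t|\nabla\tilde{u}(y,t)|\leq CW(t)+Ct\int_{t}^{\infty}W(s)\frac{ds}{s^{2}} .
\]
By Hardy's inequality the right side is in $L^{2}(dt/t)$. So $\tilde{u}$ satisfies \eqref{eq:area} with $a=1$, and the theorem of Calder\'on and Stein applies.
\end{proof}

\subsection{Plessner's theorem for spherical means}
The following is our first main result.

\begin{theorem}\label{t:plessner}
Let $f$ be any trigonometric series on $\T^{d}$ and let $\delta\geq0$. If $f$ is summable (bounded) of order $\delta$ at each point of $E$, then $m(D)f$ is summable (bounded) of order $\delta$ at almost every point of $E$. In particular, if $f$ converges spherically on $E$, then its Riesz conjugates converge spherically almost everywhere on $E$.
\end{theorem}

\begin{proof}
Assume $|E|>0$. By Theorem \ref{t:values} and Lemma \ref{l:harmonic}, it is enough to consider a point $x$ where the conclusions of Lemma \ref{l:stable} hold and $\lim_{t\to0^{+}}\tilde{u}(x,t)$ exists. For $k\geq1$ let
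\[
b_{k}(R)=\sup_{|\theta|=1}\big|(\theta\cdot D/R)^{k}S_{R}^{\delta}f(x)\big| .
\]
Cauchy's inequality on a circle of radius $k$, together with \eqref{eq:stable}, gives $b_{k}(R)\leq C_{\varepsilon}(1+\varepsilon)^{k}$ for every $\varepsilon>0$, uniformly in $R$. In the summable case we also have $b_{k}(R)\to0$ as $R\to\infty$, for each $k$.

We claim that
\begin{equation}\label{eq:tauber}
e(R):=S_{R}^{\delta}\tilde{f}(x)-S_{R}^{\delta+1}\tilde{f}(x)
\end{equation}
is bounded, and that it tends to $0$ in the summable case. With $s=|\xi|/R$, the multiplier in \eqref{eq:tauber} is
\[
m(\xi)s(1-s)_{+}^{\delta}=\sum_{k=0}^{\infty}\int\Big(\frac{\theta\cdot\xi}{R}\Big)^{k}s^{1-k}(1-s)_{+}^{\delta}\,d\nu_{k}(\theta),\qquad \xi\neq0.
\]
The term $k=0$ contributes a constant times $S_{R}^{\delta}f(x)-S_{R}^{\delta+1}f(x)$, which has the required behavior. For $k\geq1$ and $0<s\leq1$, we expand
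\[
s^{1-k}=\sum_{j=0}^{\infty}\frac{(k-1)_{j}}{j!}(1-s)^{j},
\]
where $(a)_{j}$ is the rising factorial. The coefficients are non-negative, and \eqref{eq:beta} gives, for $j\geq1$,
\[
\big|(\theta\cdot D/R)^{k}S_{R}^{\delta+j}f(x)\big|\leq\frac{1}{\mathrm{B}(\delta+1,j)}\int_{0}^{1}b_{k}(rR)\,r^{k+\delta}(1-r)^{j-1}dr .
\]
Thus the $k$th term contributes at most $\|\nu_{k}\|\int b_{k}(rR)\,d\mu_{k}(r)$, where $\mu_{k}$ is a positive measure on $(0,1]$ independent of $R$. By Gauss's summation formula, the mass of $\mu_{k}$ is
\[
\sum_{j=0}^{\infty}\frac{(k-1)_{j}(\delta+1)_{j}}{j!\,(k+\delta+1)_{j}}=\frac{\Gamma(k+\delta+1)}{\Gamma(\delta+2)\Gamma(k)}=O(k^{\delta+1}).
\]
Choosing $(1+\varepsilon)q<1$, the claim follows by dominated convergence.

We finish with Tauber's argument. The function $\sigma(R)=S_{R}^{\delta+1}\tilde{f}(x)$ is locally absolutely continuous, and $R\sigma'(R)=(\delta+1)e(R)$. Hence $|\sigma(rR)-\sigma(R)|\leq C|\log r|$. In the summable case, this difference tends to $0$ as $R\to\infty$ for each fixed $r$. By \eqref{eq:abel},
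\[
\tilde{u}(x,1/R)-\sigma(R)=\frac{1}{\Gamma(\delta+2)}\int_{0}^{\infty}\big(\sigma(rR)-\sigma(R)\big)r^{\delta+1}e^{-r}dr .
\]
So $\sigma$ is bounded, and it converges in the summable case. The same is then true of $S_{R}^{\delta}\tilde{f}(x)=\sigma(R)+e(R)$.
\end{proof}

\section{The structure of summable double series}\label{s:plane}

From now on $d=2$. To pass from analytic to compactly supported test functions, we must improve the subexponential growth in \eqref{eq:stable} to polynomial growth.

\subsection{A maximal inequality}
Let $T_{i}(x,\theta,t)$ be the rectangle centered at $x$ with half-length $t2^{i}$ in the direction $\theta$ and half-width $t2^{i/2}$. Define
\[
\cN g(x)=\sup_{|\theta|=1,\ t>0,\ J\in\Z_{+}}\ \frac{1}{J}\sum_{i=2J}^{4J}\frac{1}{|T_{i}(x,\theta,t)|}\int_{T_{i}(x,\theta,t)}|g| .
\]
For rectangles of a single size, C\'ordoba's bound \cite{Cordoba} for the Nikodym maximal function has an unavoidable logarithmic loss. The loss disappears when one direction has to serve for all the lengths. The proof combines C\'ordoba's $TT^{\ast}$ method with a comparison with discs.

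\begin{lemma}\label{l:nikodym}
The operator $\cN$ is bounded on $L^{2}(\R^{2})$.
\end{lemma}

\begin{proof}
Restrict the supremum to $J\leq J^{\ast}$. The resulting operator is dominated by a multiple of the Hardy-Littlewood maximal function $\mathcal{M}$, so it has a finite norm $c$. We bound $c$ independently of $J^{\ast}$.

Write $\tau_{X}=\mathbf{1}_{X}/|X|$, and let $U(x,r)$ be the disc with center $x$ and radius $r$. Consider rectangles $T$ and $T'$ with half-lengths $l\geq l'$ and half-widths $w\leq l$ and $w'\leq l'$, whose long axes make an angle $\alpha$. Let $x'$ be the center of $T'$ and put $h=l'|\sin\alpha|+w'|\cos\alpha|$. We claim that
\begin{equation}\label{eq:discs}
\int\tau_{T}\tau_{T'}\leq C\int\tau_{11T}\,\tau_{U(x',r)},\qquad2h\leq r\leq4h,
\end{equation}
where $11T$ is the concentric dilate. The projection of $\tau_{T'}$ onto the short axis of $T$ has density at most $1/h$. So the left side is at most $|T|^{-1}\min\{1,2w/h\}$. Suppose it is not zero. In the coordinates of $T$, the point $x'$ then lies in $[-3l,3l]\times[-w-h,w+h]$, and $r\leq8l$. If $w\geq h$, the disc $U(x',r)$ is contained in $11T$. If $w<h$, it contains a disc of radius $h$ centered in $[-3l,3l]\times[-w,w]$, and so it meets $11T$ in a set of area at least $wh$. Both cases give \eqref{eq:discs}.

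Now linearize the supremum by measurable choices of $\theta$, $t$, and $J$ as functions of $x$, and set
\[
k_{x}=\frac{1}{J}\sum_{i=2J}^{4J}\tau_{T_{i}(x,\theta,t)},\qquad k_{x}^{\sharp}=\frac{1}{J}\sum_{i=2J}^{4J}\tau_{T_{i}(x,\theta,11t)},\qquad\beta_{x}=\frac{1}{J}\sum_{n=1}^{4J+2}\tau_{U(x,t2^{n})} .
\]
The operator with kernel $k_{x}^{\sharp}$ has norm at most $c$. The one with kernel $\beta_{x}$ is dominated by $6\mathcal{M}$. Fix a rectangle $T$ attached to $x$, and let $T'$ run over those rectangles attached to $x'$ that are not longer than $T$. With primes denoting the parameters at $x'$, we have $h=t'(2^{i}|\sin\alpha|+2^{i/2}|\cos\alpha|)$. These numbers lie in $[t',t'2^{4J'+1}]$ and grow by a factor of at least $\sqrt{2}$ at each step. Choose $r=t'2^{n}\in[2h,4h)$ in \eqref{eq:discs}. Then $1\leq n\leq4J'+2$, and each $n$ occurs at most twice. Summing, and treating the remaining pairs symmetrically, we find
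\[
\int k_{x}k_{x'}\leq C\int k_{x}^{\sharp}\beta_{x'}+C\int\beta_{x}k_{x'}^{\sharp} .
\]
For $g\geq0$, it follows that
\[
\Big\|\int g(x)k_{x}dx\Big\|_{2}^{2}\leq2C\Big\|\int g(x)k^{\sharp}_{x}dx\Big\|_{2}\Big\|\int g(x)\beta_{x}dx\Big\|_{2}\leq C'c\,\|g\|_{2}^{2} .
\]
Taking the supremum over $g$ and over the linearizations, we get $c^{2}\leq C'c$.
\end{proof}

\subsection{Polynomial growth near a set of positive measure}
The next proposition is the core of this section.

\begin{proposition}\label{p:poly}
Let $E\subseteq\T^{2}$ be closed with $|E|>0$, and let $N\geq1$. There is $K$ with the following property. For each $0<\eta_{0}<|E|$ there are a closed set $F\subseteq E$ with $|E\setminus F|<\eta_{0}$ and a constant $A_{0}$ such that
\[
\Phi_{R}(y)\leq A_{0}\big(1+R\dist(y,F)\big)^{K}\sup_{E}\Phi_{R}
\]
for all trigonometric series $f$, all $R\geq1/2$, and all $y$.
\end{proposition}

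\begin{proof}
The constants are chosen in this order: first $K$, in terms of $N$ and of $N_{1}$ from Lemma \ref{l:growth}; then $a$ and $\eta$, in terms of $N$ and $K$; and finally $F$. Below, $C$ and $C_{1}$ depend only on $N$, while $C_{K}$ depends only on $N$ and $K$.

\emph{The set $F$.} Take a compact set $G\subseteq\T^{2}\setminus E$ such that $G'=\T^{2}\setminus(E\cup G)$ has small measure, and put $r_{0}=\min\{1,\dist(E,G)\}$. Let $F$ be the closed set of those $x\in E$ for which
\begin{equation}\label{eq:F}
\frac{1}{J}\sum_{i=2J}^{4J}\frac{|T_{i}(x,\theta,t)\setminus E|}{|T_{i}(x,\theta,t)|}\leq\eta\qquad\text{for all }\theta,t,J\text{ with }t2^{4J}\leq r_{0}/2 .
\end{equation}
These rectangles do not meet $G$. Lemma \ref{l:nikodym}, applied to the indicator of $G'\cap[-2\pi,2\pi]^{2}$, gives $|E\setminus F|\leq C\eta^{-2}|G'|$. This is less than $\eta_{0}$ for a suitable $G$.

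\emph{Normalization.} Fix $f$ and $R$. In view of Lemma \ref{l:growth}, we may assume $\sup_{E}\Phi_{R}=1$. We dilate the plane by the factor $R$ and keep the names $f$, $E$, $F$. Thus $f$ may be taken to be a finite sum of exponentials $e^{i\xi\cdot y}$ with $1/2\leq|\xi|\leq2$. The function $\Phi=\sup_{\|\psi\|\leq1}|\psi(|D|)f|$ is at most $1$ on $E$, and \eqref{eq:F} holds whenever $t2^{4J}\leq r_{0}R/2$. Let $\rho=\dist(\,\cdot\,,F)$ and
\[
A=\max\frac{\Phi}{(1+\rho)^{K}} .
\]
We have to bound $A$, so we assume $A>1$. Let the maximum be attained at $y$, and let $x\in F$ be nearest to $y$. Let $J\geq1$ be the least integer with $\lambda:=2^{J}\geq1+\rho(y)$. Then
\begin{equation}\label{eq:apriori}
\Phi(y)\geq A(\lambda/2)^{K},\qquad\Phi(z)\leq A(\lambda+|z-y|)^{K}\quad\text{for all }z .
\end{equation}
We require $K\geq4N_{1}$. If $a\lambda^{4}>r_{0}R/2$, Lemma \ref{l:growth} gives $A\leq2^{K}C_{E}(2a/r_{0})^{N_{1}}$, and we are done. Hence we may assume that \eqref{eq:F} holds with our $x$ and $J$, with $t=a$, and with any $\theta$.

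For $Y\in\R^{2}$, define the continuous function
\[
V(Y)=\sup_{\|\psi\|\leq1}\big|\psi(|D|)e^{-|Y||D|-Y\cdot D}f(y)\big| .
\]
Here, as before, $\psi$ is supported in $[1/2,2]$. We have $V(0)=\Phi(y)$. For large $|Y|$, the quantity $V(Y)$ measures the part of $f$ that travels along the direction of $Y$.

\emph{Step 1: an upper bound for $V$.} Let $\ell=|Y|\geq\lambda^{2}\geq4$ and $\sin\alpha=\ell^{-1/2}$. Let $\theta_{\pm}$ be the unit vectors that make the angles $\pm\alpha$ with $Y$, and put $b=\ell/(2\cos\alpha)$. Then $Y=b(\theta_{+}+\theta_{-})$ and $0\leq2b-\ell\leq1$. Given $\psi$ with $\|\psi\|\leq1$, set $\psi_{1}(r)=\psi(r)e^{(2b-\ell)r}$ and
\[
H(z_{1},z_{2})=\big[\psi_{1}(|D|)e^{i(z_{1}+z_{2})|D|}f\big](y+z_{1}\theta_{+}+z_{2}\theta_{-}).
\]
Since $|\xi|+\theta_{\pm}\cdot\xi\geq0$, this entire function is bounded for $\im z_{1},\im z_{2}\geq0$. Moreover,
\[
H(ib,ib)=\psi(|D|)e^{-|Y||D|-Y\cdot D}f(y).
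\]
For $s\in\R^{2}$, write $z(s)=y+b(s_{1}\theta_{+}+s_{2}\theta_{-})$. Then
\[
|H(bs)|\leq C\ell^{N}(1+|s_{1}|+|s_{2}|)^{N}\Phi(z(s)).
\]
Let $P$ be the probability measure $\pi^{-2}(1+s_{1}^{2})^{-1}(1+s_{2}^{2})^{-1}ds$. The Poisson inequality in each variable gives $\log|H(ib,ib)|\leq\int\log|H(bs)|\,dP(s)$. We use $\Phi(z(s))\leq1$ when $z(s)\in E$. Otherwise we use $\Phi(z(s))\leq A\ell^{K}(1+|s_{1}|+|s_{2}|)^{K}$, which follows from \eqref{eq:apriori}. The result is
\begin{equation}\label{eq:upper}
\log V(Y)\leq C_{K}+N\log\ell+p(Y)(\log A+K\log\ell),\qquad p(Y)=P\{s:z(s)\notin E\}.
\end{equation}

\emph{Step 2: a direction along which $V$ stays large.} The mean of $e^{-\tau\omega\cdot\xi}$ over $|\omega|=1$ is the Bessel function $I_{0}(\tau|\xi|)$. Put $w_{\tau}(r)=e^{\tau r}/I_{0}(\tau r)$. The function
\[
e^{-t}I_{0}(t)=\frac{1}{\pi}\int_{0}^{\pi}e^{-t(1-\cos\phi)}d\phi
\]
is comparable to $t^{-1/2}$ for $t\geq1/2$, and its $j$th derivative is $O(t^{-1/2-j})$. Hence $\|w_{\tau}\|\leq C\sqrt{\tau}$ for $\tau\geq1$. With $Y'=Y+\tau\omega$ and $\Delta(\omega)=|Y|+\tau-|Y'|\geq0$, we have the identity
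\[
e^{-|Y||\xi|-Y\cdot\xi}=\frac{1}{2\pi}\int_{|\omega|=1}w_{\tau}(|\xi|)e^{-\Delta(\omega)|\xi|}\,e^{-|Y'||\xi|-Y'\cdot\xi}\,d\omega .
\]
The norm of $r\mapsto e^{-\Delta r}$ is at most $Ce^{-\Delta/4}$. Therefore
\begin{equation}\label{eq:mean}
V(Y)\leq C\sqrt{\tau}\int_{|\omega|=1}e^{-\Delta(\omega)/4}V(Y+\tau\omega)\,d\omega .
\end{equation}
Taking $Y=0$ and $\tau=\lambda^{2}$, we find $Y_{0}$ with $|Y_{0}|=\lambda^{2}$ and $\Phi(y)\leq C\lambda V(Y_{0})$.

Next let $|Y|\geq1$ and $\tau=3|Y|$, so that $2|Y|\leq|Y'|\leq4|Y|$. If $\phi\in[0,\pi]$ is the angle between $Y$ and $\omega$, then
\[
\Delta(\omega)=\frac{6|Y|^{2}(1-\cos\phi)}{4|Y|+|Y'|}\geq\frac{|Y|\phi^{2}}{7} .
\]
Hence $\sqrt{\tau}\int e^{-\Delta/8}d\omega\leq C$, and \eqref{eq:mean} gives $V(Y)\leq C\max_{\omega}e^{-\Delta(\omega)/8}V(Y')$. Note also that the angle between $Y$ and $Y'$ is at most $\phi$.

Iterating, we obtain $Y_{0},\dots,Y_{J}$ whose lengths $\ell_{j}$ satisfy $2\ell_{j}\leq\ell_{j+1}\leq4\ell_{j}$. In particular $\lambda^{2}\leq\ell_{j}\leq\lambda^{4}$. If $\phi_{i}$ denotes the angle between $Y_{i}$ and $Y_{i+1}$, then
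\begin{equation}\label{eq:lower}
\log V(Y_{j})\geq\log\Phi(y)-C_{1}J+\frac{1}{56}\sum_{i<j}\ell_{i}\phi_{i}^{2},\qquad0\leq j\leq J .
\end{equation}
Compare \eqref{eq:lower} with \eqref{eq:upper} for $j=J$, using $p\leq1$ and $\Phi(y)\geq A$. The terms $\log A$ cancel, and we get $\sum_{i<J}\ell_{i}\phi_{i}^{2}\leq C_{K}J$.

Let $\theta=Y_{J}/\ell_{J}$, and let $\gamma_{j}$ be the angle between $Y_{j}$ and $\theta$. We have
\[
\sqrt{\ell_{j}}\,\gamma_{j}\leq\sum_{j\leq i<J}2^{-(i-j)/2}\sqrt{\ell_{i}}\,\phi_{i},
\]
so Young's inequality gives $\sum_{j<J}\ell_{j}\gamma_{j}^{2}\leq C_{K}J$. Consequently there is $k_{0}$, depending only on $N$ and $K$, such that $\gamma_{j}\leq k_{0}\ell_{j}^{-1/2}$ for at least $J/2$ indices $j<J$. We call these indices aligned.

\emph{Step 3: a good scale.} Let $Q=[-k,k]^{2}$, where $k\geq1$ is an absolute constant with $P(Q)\geq15/16$. We set
\[
a=3k(1+k_{0}),\qquad\eta=\frac{1}{96a^{2}} .
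\]
Let $j$ be aligned, and let $z(s)$ be as in Step 1 with $Y=Y_{j}$. Recall that $|y-x|\leq\lambda\leq\sqrt{\ell_{j}}$. For $s\in Q$, the vector $z(s)-x$ has length at most $3k\ell_{j}$, and its component orthogonal to $Y_{j}$ is at most $3k\sqrt{\ell_{j}}$. Its component orthogonal to $\theta$ is then at most $a\sqrt{\ell_{j}}$. Thus
\[
z(Q)\subseteq T_{i}:=T_{i}(x,\theta,a),\qquad i=\lceil\log_{2}\ell_{j}\rceil\in[2J,4J].
\]
The image of $P$ under $z$ has density at most $(\pi^{2}b^{2}\sin2\alpha)^{-1}\leq2\pi^{-2}\ell_{j}^{-3/2}$, while $|T_{i}|\leq4a^{2}(2\ell_{j})^{3/2}$. It follows that
\[
p(Y_{j})\leq\frac{1}{16}+3a^{2}\frac{|T_{i}\setminus E|}{|T_{i}|} .
\]
Distinct $j$ give distinct $i$. So, by \eqref{eq:F}, the last quotient is at most $2\eta$ for some aligned $j$. For that index, $p(Y_{j})\leq1/8$. Combining \eqref{eq:apriori}, \eqref{eq:lower}, and \eqref{eq:upper}, we arrive at
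\[
\log A+K\log(\lambda/2)\leq C_{1}J+C_{K}+4N\log\lambda+\frac{1}{8}\log A+\frac{K}{2}\log\lambda .
\]
We now take $K\geq8N+2C_{1}/\log2$. Since $\log\lambda=J\log2$, the terms containing $J$ may then be dropped, and $\frac{7}{8}\log A\leq C_{K}+K\log2$. This bound depends on neither $f$ nor $R$.
\end{proof}

\subsection{Characterization of point values}
We come to our second main result.

\begin{theorem}\label{t:plane}
Let $f$ be a trigonometric series on $\T^{2}$. Outside a null set of points $x$, the following properties are equivalent:
\begin{enumerate}[(a)]
\item $f$ is bounded of some order at $x$;
\item $f$ is summable of some order at $x$;
\item $f$ is a distribution and is quasiasymptotically bounded at $x$;
\item $f$ is a distribution and has a \L ojasiewicz value at $x$.
\end{enumerate}
The value in (d) equals the sum in (b).
\end{theorem}

\begin{proof}
By Lemma \ref{l:means}(iii), the implications (d)$\Rightarrow$(b)$\Rightarrow$(a) and (d)$\Rightarrow$(c)$\Rightarrow$(a) hold at every point, and the sum equals the value. The set where (a) holds is a countable union of closed sets $E$, on each of which the means $S_{R}^{\delta}f$ of some order are uniformly bounded. It suffices to prove (d) almost everywhere on such a set with $|E|>0$.

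By Theorem \ref{t:values}, $f$ is a distribution and has a value in $\cZ'$ at almost every $x\in E$. By Lemma \ref{l:means}(ii) and Proposition \ref{p:poly}, almost every $x\in E$ also satisfies
\begin{equation}\label{eq:2micro}
\Phi_{R}(x+y)\leq C(1+R|y|)^{K},\qquad R\geq1/2,\ y\in\R^{2}.
\end{equation}
Fix a point with both properties. Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\psi(r)=\chi(r)-\chi(2r)$. For $0<\varepsilon\leq1$ and $j\in\Z$, let
\[
g_{j}(y)=\big[\psi(2^{-j}\varepsilon|D|)f\big](x+\varepsilon y).
\]
This function vanishes if $2^{j}/\varepsilon<1/2$. It has frequencies in $2^{j-1}\leq|\xi|\leq2^{j+1}$, and $|g_{j}(y)|\leq C(1+2^{j}|y|)^{K}$ by \eqref{eq:2micro}. We decompose
\[
f(x+\varepsilon y)=\chi(\varepsilon|D|)f(x)+\sum_{j\leq0}\big(g_{j}(y)-g_{j}(0)\big)+\sum_{j\geq1}g_{j}(y).
\]
The first term is bounded by Lemma \ref{l:means}(ii). For the others, write $g_{j}=g_{j}\ast\omega_{j}$ with $\omega_{j}(y)=2^{2j}\omega(2^{j}y)$. Here $\omega\in\mathcal{S}(\R^{2})$ is even, and $\hat{\omega}$ equals $1$ on $1/2\leq|\xi|\leq2$ and vanishes near the origin. For $j\leq0$ this gives $|\nabla g_{j}(y)|\leq C2^{j}(1+|y|)^{K}$, so the first sum is $O((1+|y|)^{K+1})$. For $j\geq1$ and $\varphi\in\mathcal{S}(\R^{2})$, it gives
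\[
|\ev{g_{j}}{\varphi}|\leq C2^{jK}\int(1+|y|)^{K}|\varphi\ast\omega_{j}(y)|\,dy\leq C_{\varphi}2^{-j}.
\]
All these bounds are uniform in $\varepsilon$. Hence $\{f(x+\varepsilon\,\cdot):0<\varepsilon\leq1\}$ is bounded, and therefore equicontinuous, in $\mathcal{S}'(\R^{2})$. Relation \eqref{eq:value} holds for the Hermite functions, because they belong to $\cZ$. Their span is dense in $\mathcal{S}(\R^{2})$, so \eqref{eq:value} holds for all $\varphi\in\mathcal{S}(\R^{2})$.
\end{proof}

By the structural theorem of \L ojasiewicz \cite{Loj58}, this can be restated classically. If a double series is summable to $\gamma(x)$ on $E$, then near almost every $x\in E$ it equals $\partial^{\beta}G$, for some multi-index $\beta$ and some continuous function $G$ with
\[
G(x+y)=\gamma(x)\frac{y^{\beta}}{\beta!}+o(|y|^{|\beta|}),\qquad y\to0.
\]

Proposition \ref{p:poly} treats each scale separately, so it applies equally to other degrees. Let $\mathcal{A}$ be the space of those $\varphi\in\mathcal{S}(\R^{2})$ whose Fourier transforms have compact support in $\R^{2}\setminus\{0\}$.

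\begin{theorem}
Let $f\in\mathcal{D}'(\T^{2})$ and $\alpha\in\R$, and let $L$ be slowly varying at the origin. Suppose that, for every $x\in E$, the estimate
\[
\ev{f(x+\varepsilon y)}{\varphi(y)}=O(\varepsilon^{\alpha}L(\varepsilon)),\qquad\varepsilon\to0^{+},
\]
holds for all radial $\varphi\in\mathcal{A}$. Then, for almost every $x\in E$, it holds for all $\varphi\in\mathcal{A}$.
\end{theorem}

\begin{proof}
We may take $L$ positive and continuous on $(0,2]$. By the Banach-Steinhaus theorem, $E$ is covered by countably many closed sets, on each of which $\Phi_{R}\leq CR^{-\alpha}L(1/R)$ for some $N$ and $C$ and all $R\geq1/2$. Proposition \ref{p:poly} then gives \eqref{eq:2micro}, with the extra factor $R^{-\alpha}L(1/R)$, for almost every $x\in E$. A given $\varphi\in\mathcal{A}$ has non-zero pairing with $g_{j}$ only for $j$ in a finite set that is independent of $\varepsilon$. Each of these pairings is $O(\varepsilon^{\alpha}L(\varepsilon))$.
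\end{proof}

\begin{remark}
We do not know whether Theorem \ref{t:plane} holds for $d\geq3$, where Theorem \ref{t:values} is our substitute. The obstacle to the present proof is Lemma \ref{l:nikodym}: its analogue in higher dimensions would contain a Nikodym maximal inequality with only a logarithmic loss. We also leave open whether analyticity of $m$ can be weakened to smoothness in Theorem \ref{t:plessner}. Some regularity is necessary, by the example of \cite{AG}.
\end{remark}

\end{document}
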